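\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WH}[1]{\overline W_{#1}H}
\newcommand{\mun}{\mu^{\otimes n}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}

\begin{document}

\title[Dimension-free concentration without reversibility]{A characterization of dimension-free concentration for time averages without reversibility}
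\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacker and Yeung proved that a reversible ergodic Markov process satisfies the transportation-information inequality $W_2I$ exactly when time averages of its independent copies have dimension-free Gaussian concentration. We extend this characterization, with no loss in the constant, to every stationary process on a Polish space. Reversibility, ergodicity, the Markov property and the moment assumption are all removed. The role of $W_2I$ is taken by a time-integrated transportation inequality, which coincides with $W_2I$ in the reversible case. Moreover, it suffices to know the concentration as a large-time asymptotic: a dimension-free large deviation bound forces the same bound at every finite time, with prefactor one. The main tool is a Laplace-type lower bound that requires no mixing. Examples show that neither the symmetrized Fisher information nor the Donsker--Varadhan information of a fixed number of copies can serve in the characterization.
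\end{abstract}

\maketitle

\section{Introduction}

The transportation-information inequalities of Guillin, L\'eonard, Wu and Yao \cite{GLWY} control the fluctuations of time averages of a Markov process. Lacker and Yeung \cite{LY} showed that the quadratic inequality $W_2I$ is equivalent to a form of this control which holds uniformly over any number of independent copies. Their theorem is the dynamical counterpart of Gozlan's characterization of Talagrand's inequality \cite{Goz}. It relies on reversibility, and without reversibility $W_2I$ is no longer necessary for concentration. In this paper we find the necessary and sufficient condition for an arbitrary stationary process. We state this result first, and then compare it with information inequalities and with earlier work.

We begin with notation. Let $(E,d)$ be a complete separable metric space. Let $B(E)$ denote the bounded Borel functions on $E$, and $\cP(E)$ the Borel probability measures with the weak topology. We write $\nu(f)=\int f\dd\nu$, and $\|f\|_\Lip$ for the Lipschitz constant of $f$. Products $E^n$ always carry the metric $(\sum_i d^2(x_i,y_i))^{1/2}$. For a continuous cost $c\ge0$, set
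\[
T_c(\nu,\mu)=\inf_\pi\int c\dd\pi,\qquad W_p=(T_{d^p})^{1/p},
\]
where $\pi$ ranges over the couplings of $\nu$ and $\mu$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

\begin{assumption}
$X=(X_t)_{t\ge0}$ is an $E$-valued process on $(\Omega,\mathcal F,\PP)$ such that:
\begin{enumerate}[label=(\roman*)]
\item the map $(t,\omega)\mapsto X_t(\omega)$ is measurable;
\item the finite-dimensional distributions of $X$ are invariant under time shifts.
\end{enumerate}
The law of $X_0$ is denoted by $\mu$.
\end{assumption}

We write $X^{(n)}=(X^1,\dots,X^n)$ for $n$ independent copies of $X$, defined on $\Omega^n$ under $\PP^n=\PP^{\otimes n}$, with expectation $\E^n$.

\subsection{The known characterization in the reversible case}

Whenever $X$ is called a Markov process, its semigroup is understood to be strongly continuous on $L^2(\mu)$, with generator $\LL$. If $X$ is reversible, let $\EE$ be its Dirichlet form. The Fisher information is $I(\nu\,|\,\mu)=\EE(g,g)$ if $g=\sqrt{\mathrm d\nu/\mathrm d\mu}$ exists and lies in the domain of $\EE$, and is $+\infty$ otherwise. The inequality $W_pI(C)$ states that
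\[
W_p^2(\nu,\mu)\le C\,I(\nu\,|\,\mu),\qquad \nu\in\cP(E).
\]
For $f\in B(E)$, the Feynman--Kac semigroup $\mathrm P^f_tg(x)=\E_x[g(X_t)\exp\int_0^tf(X_s)\dd s]$ is strongly continuous on $L^2(\mu)$ and has generator $\LL+f$; see \cite[Section 2.1]{GLWY}. Its analogue for $X^{(n)}$ is written $\mathrm P^f_{n,t}$.

\begin{theorem}\label{th:LY}\cite[Theorem 1.3]{LY}
Suppose that $X$ is a reversible ergodic Markov process and that $\mu$ has a finite second moment. For $C>0$, the following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies $W_2I(C)$.
\item $\mun$ satisfies $W_1I(C)$ for every $n$.
\item $\frac1t\log\|\mathrm P_{n,t}^{\lambda f}\|_{L^2(\mun)}\le\lambda\mun(f)+C\lambda^2/4$ for all $n\in\N$, $t>0$, $\lambda\in\R$ and $1$-Lipschitz $f$ on $E^n$.
\item For all $n\in\N$, $r,t>0$, $1$-Lipschitz $f$ on $E^n$ and initial laws $\nu\ll\mun$,
\[
\PP^n_\nu\Big(\frac1t\int_0^tf(X^{(n)}_s)\dd s-\mun(f)\ge r\Big)\le\Big\|\frac{\mathrm d\nu}{\mathrm d\mun}\Big\|_{L^2(\mun)}e^{-tr^2/C}.
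\]
\end{enumerate}
\end{theorem}

\subsection{A characterization for stationary processes}

For a probability measure $\Q$ on $(\Omega,\mathcal F)$, let $\Q_s$ be the law of $X_s$ under $\Q$. We say that $X$ satisfies the \emph{time-integrated transportation inequality} $\WH p(C)$ if
\begin{equation}\label{eq:WH}
\int_0^\infty W_p^2(\Q_s,\mu)\dd s\le C\,H(\Q\,|\,\PP)\qquad\text{for all }\Q.
\end{equation}
The integrand is measurable, since $s\mapsto\Q_s$ is measurable and $W_p(\cdot,\mu)$ is lower semicontinuous. A family $(f_s)_{s\in[0,t]}$ of functions on $E^n$ is called \emph{admissible} if $(s,x)\mapsto f_s(x)$ is bounded and measurable and each $f_s$ is Lipschitz. Our main theorem needs only the standing assumptions.

\begin{theorem}\label{th:main}
For $C>0$, the following are equivalent:
\begin{enumerate}
\item $X$ satisfies $\WH2(C)$.
\item $X^{(n)}$ satisfies $\WH1(C)$ for every $n$.
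\item For all $n\in\N$, $t>0$ and admissible $(f_s)_{s\in[0,t]}$ on $E^n$,
\begin{equation}\label{eq:laplace}
\log\E^n\exp\int_0^tf_s(X^{(n)}_s)\dd s\le\int_0^t\Big(\mun(f_s)+\frac C4\|f_s\|_\Lip^2\Big)\dd s.
\end{equation}
\item For all $n\in\N$, $r,t>0$ and $1$-Lipschitz $f\in L^1(\mun)$,
\[
\PP^n\Big(\frac1t\int_0^tf(X^{(n)}_s)\dd s-\mun(f)\ge r\Big)\le e^{-tr^2/C}.
\]
\item There is a sequence $\delta_n=o(n)$ such that, for all $n\in\N$, $r>0$ and bounded $1$-Lipschitz $f$ on $E^n$,
\[
\limsup_{t\to\infty}\frac1t\log\PP^n\Big(\frac1t\int_0^tf(X^{(n)}_s)\dd s-\mun(f)\ge r\Big)\le\delta_n-\frac{r^2}C.
\]
\end{enumerate}
\end{theorem}

The heart of the theorem is the implication (5) $\Rightarrow$ (1). Condition (5) imposes nothing at any given time, and it allows prefactors that depend arbitrarily on $n$, $f$ and $r$. Yet it implies (4) at all times, with the same constant and no prefactor.

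For reversible Markov processes, this passage from large to finite times is available in each fixed dimension \cite[Section 2.2]{GLWY}. In general it fails in fixed dimension. For the rotation $X_t=X_0+t$ on the circle, time averages converge at the deterministic rate $1/t$. Thus the bound in (5) holds for $n=1$ with $\delta_1=0$ and every $C$, while the bound in (4) fails for $n=1$ and small $C$.

\begin{remark}
Let $X$ be Markov, but not necessarily reversible. Statement (4) of Theorem \ref{th:LY} contains statement (4) of Theorem \ref{th:main} as the case $\nu=\mun$, so it implies $\WH2(C)$. Conversely, by Cauchy--Schwarz, $\WH2(C)$ implies statement (4) of Theorem \ref{th:LY} for integrable $f$, with $2C$ in place of $C$. Without reversibility, we claim the exact constant only for the stationary start.
\end{remark}

\subsection{Comparison with information inequalities}

The next result identifies $\WH2$ with $W_2I$ in the reversible case and gives its relation to the two usual notions of information in general.

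\begin{theorem}\label{th:info}
Let $C>0$.
\begin{enumerate}
\item If $X$ is Markov and
\begin{equation}\label{eq:sym}
W_2^2(g^2\mu,\mu)\le-C\mu(g\LL g)\quad\text{for all $g$ in the domain of $\LL$ with }\mu(g^2)=1,
\end{equation}
then $X$ satisfies $\WH2(C)$.
\item If $X$ is Markov and reversible, then $\WH2(C)$ is equivalent to $W_2I(C)$.
\item Suppose that, for each $n$, the occupation measures $\frac1t\int_0^t\delta_{X^{(n)}_s}\dd s$ satisfy under $\PP^n$ a large deviation principle in $\cP(E^n)$ with speed $t$ and rate function $J_n$. Let $p\in\{1,2\}$. Then $\WH2(C)$ holds if and only if
\begin{equation}\label{eq:WJ}
W_p^2(\nu,\mun)\le C\,J_n(\nu)\qquad\text{for all $n\in\N$ and }\nu\in\cP(E^n).
\end{equation}
\end{enumerate}
\end{theorem}

The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4) of Theorem \ref{th:LY} come from \cite{GLWY}. Theorems \ref{th:main} and \ref{th:info}(2) close this cycle, so they contain Theorem \ref{th:LY}. They also show that its moment assumption is unnecessary when the observables are bounded.

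One might hope to replace \eqref{eq:WH} by an inequality that does not involve time. The two natural candidates are \eqref{eq:sym} and the case $n=1$, $p=2$ of \eqref{eq:WJ}. Both fail. In fact, no fixed number of copies in \eqref{eq:WJ} determines the dimension-free constant, even up to a factor depending on that number.

\begin{proposition}\label{pr:negative}
\leavevmode
\begin{enumerate}
\item There is a hypoelliptic diffusion which satisfies $\WH2(C)$ for some $C$ and satisfies \eqref{eq:sym} for no $C$.
\item There are constants $K_n<\infty$ and, for each $\eps\in(0,1/2]$, an elliptic diffusion on a flat two-dimensional torus such that
\[
W_2^2(\nu,\mun)\le K_n\eps^4J_n(\nu)\qquad\text{for all $n\in\N$ and }\nu\in\cP(E^n),
\]
while $\WH2(C)$ fails for every $C<\eps^2/4$.
\end{enumerate}
\end{proposition}

\subsection{A Laplace-type lower bound}

The proof of Theorem \ref{th:main} rests on a bound that recovers a finite-time exponential moment, with a time-dependent observable, from the large-time behavior of time-independent observables of many copies.

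Fix $h>0$, $\ell\in\N$ and functions $f_0,\dots,f_{\ell-1}\in B(E)$, whose indices are read modulo $\ell$. For $N,m\in\N$ and $n=\ell Nm$, label the coordinates of $x\in E^n$ as $x^{b,j,i}$, with $0\le b<\ell$, $1\le j\le N$ and $1\le i\le m$. Define
\begin{equation}\label{eq:F}
F_{N,m}(x)=\max_{0\le a<\ell}\ \sum_{b=0}^{\ell-1}\ \max_{1\le j\le N}\ \sum_{i=1}^mf_{a-b}(x^{b,j,i}).
\end{equation}
Finally, let $\xi^1,\xi^2,\dots$ be independent copies of $\xi$, where
\[
\xi=\sum_{k=0}^{\ell-1}\int_{kh}^{(k+1)h}f_k(X_s)\dd s,\qquad\text{and set}\qquad\gamma_N=\E\log\Big(\frac1N\sum_{j=1}^Ne^{\xi^j}\Big).
\]
Since $\xi$ is bounded, the law of large numbers gives $\gamma_N\to\log\E e^\xi$.

\begin{theorem}\label{th:lower}
For all $N,m\in\N$, with $n=\ell Nm$ and $A=\max_k\|f_k\|_\infty$,
\begin{gather}
\liminf_{t\to\infty}\frac1t\log\E^n\exp\int_0^tF_{N,m}(X^{(n)}_s)\dd s\ge\frac{m\gamma_N}h,\label{eq:lower}\\
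\mun(F_{N,m})\le m\sum_k\mu(f_k)+\ell A\sqrt{N^\ell m},\qquad\|F_{N,m}\|_\Lip^2\le m\sum_k\|f_k\|_\Lip^2.\label{eq:size}
\end{gather}
\end{theorem}

To turn a deviation on one time window into a large-time deviation, one would like to repeat it on successive windows. This normally requires mixing. We instead switch among $N$ independent copies from one window to the next, which accounts for the maximum over $j$. Letting $m$ copies follow the same switching schedule makes the effect of the maxima on the mean negligible. Running $\ell$ groups with staggered starting times removes the time dependence of the observable at no cost in the Lipschitz constant.

\subsection{Related literature}

The closest work is \cite{LY}, together with its model \cite{Goz}. The last step of our proof of (5) $\Rightarrow$ (1) is Gozlan's idea, also used in \cite{LY}, of applying concentration to the Wasserstein distance between an empirical measure and $\mu$. Lemma \ref{le:dual} adapts the duality of Bobkov and G\"otze \cite{BG} and Maurey's tensorization of infimum convolutions \cite{Mau}. Our proof of Theorem \ref{th:main} also works in discrete time, with sums in place of integrals and $h=1$. For an i.i.d.\ sequence, \eqref{eq:WH} is then Talagrand's inequality by the superadditivity of relative entropy, and one recovers Gozlan's theorem in the form quoted in \cite{LY}.

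For reversible diffusions on manifolds, Liu \cite{Liu} characterized $W_2I$ by a Lyapunov condition. Without reversibility, the results known to us give sufficient conditions for concentration. The sufficiency of \eqref{eq:sym} is due to \cite{Wu,GLWY}, and Theorem \ref{th:info}(1) restates it in terms of \eqref{eq:WH}. Bernstein inequalities for a single non-reversible process are derived from hypocoercivity in \cite{BR} and from resolvent estimates in \cite{Zhu}. A Talagrand inequality for the law of $X$ in the $L^2[0,t]$ metric with a constant independent of $t$, of the kind obtained in \cite{DGW} for dissipative diffusions, also implies \eqref{eq:WH}.

Time-periodic fluctuations are known to enter joint large-time and many-particle limits of non-reversible systems; see \cite{BGL}. They are the mechanism behind Proposition \ref{pr:negative}(2). Relations between finite-volume and thermodynamic Gaussian concentration for lattice systems are studied in \cite{CCR}.

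\subsection{Organization of the paper}

Section \ref{se:main} proves Theorem \ref{th:lower} and then Theorem \ref{th:main}. Section \ref{se:info} proves Theorem \ref{th:info} and Proposition \ref{pr:negative}, and computes the optimal constant for Gaussian processes. Section \ref{se:cost} treats general transportation costs.

\section{The characterization of $\WH2$}\label{se:main}

We start with two lemmas. The first is the substitute for mixing.

\begin{lemma}\label{le:switch}
Let $\xi_0,\dots,\xi_{K-1}$ each have the law of $\xi$, with arbitrary joint law. Let $(\xi^j_0,\dots,\xi^j_{K-1})$, $1\le j\le N$, be independent copies of this vector. Then there is a deterministic map $\sigma:\{0,\dots,K-1\}\to\{1,\dots,N\}$ such that
\[
\E\exp\sum_{k=0}^{K-1}\xi_k^{\sigma(k)}\ge e^{K\gamma_N}.
\]
\end{lemma}

\begin{proof}
Average over all $N^K$ maps and apply Jensen's inequality:
\[
\frac1{N^K}\sum_\sigma\E\exp\sum_k\xi_k^{\sigma(k)}
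=\E\prod_k\Big(\frac1N\sum_je^{\xi^j_k}\Big)
\ge\exp\sum_k\E\log\Big(\frac1N\sum_je^{\xi^j_k}\Big)=e^{K\gamma_N}.
\]
Some $\sigma$ does at least as well as the average.
\end{proof}

The second lemma is a dual form of \eqref{eq:WH}. Let $c:E\times E\to[0,\infty)$ be continuous with $c(x,x)=0$. For bounded $g$ on $E^n$, put
\[
R_ng(x)=\inf_{y\in E^n}\Big(g(y)+\sum_{i=1}^nc(x_i,y_i)\Big).
\]
Then $\inf g\le R_ng\le g$. If $(g_s)$ is admissible, the infimum can be restricted to a countable dense set, so $(s,x)\mapsto R_ng_s(x)$ is bounded and measurable. An admissible family on $[0,t]$ is a \emph{step family} if, for some $\ell\in\N$, it is constant in $s$ on each interval $[kt/\ell,(k+1)t/\ell)$.

We use two classical formulas. The Gibbs variational formula states that, for bounded $\zeta$,
\begin{equation}\label{eq:gibbs}
\log\E e^\zeta=\sup_\Q\big(\E_\Q\zeta-H(\Q\,|\,\PP)\big).
\end{equation}
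Kantorovich duality \cite[Theorem 5.10]{Vil} states that
\begin{equation}\label{eq:kant}
T_c(\nu,\mu)=\sup\{\nu(u)-\mu(g):u,g\text{ bounded Lipschitz},\ u\le R_1g\}.
\end{equation}
(To pass from bounded continuous to bounded Lipschitz pairs, approximate $u$ from below and $g$ from above.)

\begin{lemma}\label{le:dual}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\int_0^\infty T_c(\Q_s,\mu)\dd s\le H(\Q\,|\,\PP)$ for all $\Q$.
\item For all $n\in\N$, $t>0$ and admissible $(g_s)_{s\in[0,t]}$ on $E^n$,
\begin{equation}\label{eq:dual}
\log\E^n\exp\int_0^tR_ng_s(X^{(n)}_s)\dd s\le\int_0^t\mun(g_s)\dd s.
\end{equation}
\item Inequality \eqref{eq:dual} holds for $n=1$, all $t>0$ and all step families.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Since $\Q_s(R_1g_s)-\mu(g_s)\le T_c(\Q_s,\mu)$, formula \eqref{eq:gibbs} gives \eqref{eq:dual} for $n=1$. For $n\ge2$, freeze the first $n-1$ copies and define
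\[
u_s(y)=R_{n-1}[g_s(\cdot,y)](X^{(n-1)}_s),\qquad\bar g_s=\int_Eg_s(\cdot,y)\,\mu(\mathrm dy).
\]
These are admissible families on $E$ and $E^{n-1}$, and
\[
R_ng_s(X^{(n)}_s)=R_1u_s(X^n_s),\qquad\mu(u_s)\le R_{n-1}\bar g_s(X^{(n-1)}_s).
\]
Integrating out $X^n$ with the case $n=1$ gives
\[
\E^n\exp\int_0^tR_ng_s(X^{(n)}_s)\dd s\le\E^{n-1}\exp\int_0^tR_{n-1}\bar g_s(X^{(n-1)}_s)\dd s.
\]
Thus (b) follows by induction. Clearly (b) implies (c).

Assume (c). The maps $\nu\mapsto\nu(u)-\mu(g)$ in \eqref{eq:kant} are continuous on the separable metrizable space $\cP(E)$. By the Lindel\"of property, one sequence of pairs $(u_j,g_j)$ gives the supremum for all $\nu$, and we may take $(u_1,g_1)=(0,0)$. Fix $\Q$, $t$ and $k$. If $j:[0,t]\to\{1,\dots,k\}$ is a step function on a uniform partition, then (c) and \eqref{eq:gibbs} yield
\[
\int_0^t\big(\Q_s(u_{j(s)})-\mu(g_{j(s)})\big)\dd s\le H(\Q\,|\,\PP).
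\]
Every measurable $j:[0,t]\to\{1,\dots,k\}$ is a limit in measure of such step functions, so the inequality holds for it too. Choose $j(s)$ to maximize the integrand. Letting $k\to\infty$ and then $t\to\infty$ gives (a) by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The function $F_{N,m}$ is the maximum of the $\ell N^\ell$ sums
\begin{equation}\label{eq:branch}
\sum_{b=0}^{\ell-1}\sum_{i=1}^mf_{a-b}(x^{b,j_b,i}),\qquad0\le a<\ell,\quad j_0,\dots,j_{\ell-1}\in\{1,\dots,N\}.
\end{equation}
Each sum involves $\ell m$ distinct coordinates and contains each $f_k$ exactly $m$ times. By Cauchy--Schwarz its squared Lipschitz constant is at most $m\sum_k\|f_k\|_\Lip^2$, and this bound passes to the maximum. Under $\mun$, each sum has mean $m\sum_k\mu(f_k)$ and variance at most $\ell mA^2$. The expected maximum of finitely many centered variables is at most the square root of the sum of their variances. This proves \eqref{eq:size}.

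For \eqref{eq:lower}, let $\tau=\ell h$, $t\ge2\tau$ and $K=\lfloor t/\tau\rfloor-1$. For $0\le b<\ell$ and $0\le k<K$, set
\[
\Delta_{b,k}=[bh+k\tau,\ bh+(k+1)\tau),\qquad\xi_{b,k}(X)=\int_{\Delta_{b,k}}f_{\lfloor s/h\rfloor-b}(X_s)\dd s.
\]
For each $b$, the windows $\Delta_{b,k}$ are disjoint, lie in $[0,t]$, and leave uncovered a set of length less than $2\tau$. By stationarity and Fubini's theorem, $\xi_{b,k}(X)$ has the same moments as $\xi$. Both variables are bounded, so they have the same law. For each $b$, let $\sigma_b$ be the map given by Lemma \ref{le:switch} for the vector $(\xi_{b,k}(X))_{k<K}$.

At time $s$, bound $F_{N,m}$ from below by the sum \eqref{eq:branch} with $a\equiv\lfloor s/h\rfloor$ modulo $\ell$, and with $j_b=\sigma_b(k)$ if $s\in\Delta_{b,k}$. If $s$ lies in no window of group $b$, take $j_b=1$. Integrating in time,
\[
\int_0^tF_{N,m}(X^{(n)}_s)\dd s\ge\sum_{b=0}^{\ell-1}\sum_{i=1}^m\sum_{k=0}^{K-1}\xi_{b,k}\big(X^{b,\sigma_b(k),i}\big)-2\tau\ell mA.
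\]
The inner sums over $k$ are independent for distinct pairs $(b,i)$, and each has exponential moment at least $e^{K\gamma_N}$. Therefore
\[
\log\E^n\exp\int_0^tF_{N,m}(X^{(n)}_s)\dd s\ge\ell mK\gamma_N-2\tau\ell mA.
\]
Divide by $t$ and use $K/t\to1/(\ell h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We prove the cycle through (1), (3), (4) and (5), and then treat (2).

\smallskip\noindent$\bullet$ (1) $\Rightarrow$ (3): Take $c=d^2/C$. Since $r^2/C-\lambda r\ge-C\lambda^2/4$ for all $r$ and $\lambda$, we have $R_nf\ge f-\frac C4\|f\|_\Lip^2$. Hence \eqref{eq:dual} gives \eqref{eq:laplace}.

\smallskip\noindent$\bullet$ (3) $\Rightarrow$ (4): For bounded $1$-Lipschitz $f$ and $\lambda>0$, (3) gives
\[
\E^n\exp\Big(\lambda\int_0^t\big(f(X^{(n)}_s)-\mun(f)\big)\dd s\Big)\le e^{Ct\lambda^2/4}.
\]
If $f$ is only integrable, then $\int_0^t|f(X^{(n)}_s)|\dd s<\infty$ almost surely by stationarity, and the same bound follows by truncation and Fatou's lemma. Apply Markov's inequality with $\lambda=2r/C$.

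\smallskip\noindent$\bullet$ (4) $\Rightarrow$ (5): Take $\delta_n=0$.

\smallskip\noindent$\bullet$ (5) $\Rightarrow$ (1): We may assume $\delta_n\ge0$.

\emph{Step 1.} Every bounded Lipschitz $F$ on $E^n$ satisfies
\begin{equation}\label{eq:asymp}
\limsup_{t\to\infty}\frac1t\log\E^n\exp\int_0^tF(X^{(n)}_s)\dd s\le\mun(F)+\frac C4\|F\|_\Lip^2+\delta_n.
\end{equation}
Indeed, write $F=\mun(F)+\lambda f$, where $\lambda=\|F\|_\Lip$ and $f$ is bounded, centered and $1$-Lipschitz. Let $S_t=\frac1t\int_0^tf(X^{(n)}_s)\dd s$. For $\eta>0$,
\[
\E^ne^{\lambda tS_t}\le e^{\lambda t\eta}+\sum_{1\le j\le\|f\|_\infty/\eta}e^{\lambda t(j+1)\eta}\,\PP^n(S_t\ge j\eta).
\]
The number of terms does not depend on $t$. By (5), the exponential growth rate of the right side is at most $\lambda\eta+\delta_n+C\lambda^2/4$. Let $\eta\to0$.

\emph{Step 2.} Inequality \eqref{eq:laplace} holds for step families. Consider a step family on $E^n$ with successive values $f_0,\dots,f_{\ell-1}$ on intervals of length $h$. Apply Theorem \ref{th:lower} to the stationary process $X^{(n)}$, and apply \eqref{eq:asymp} to the resulting function $F_{N,m}$ on $E^{n\ell Nm}$. Together they give
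\[
\frac{m\gamma_N}h\le m\sum_k\Big(\mun(f_k)+\frac C4\|f_k\|_\Lip^2\Big)+\ell A\sqrt{N^\ell m}+\delta_{n\ell Nm}.
\]
Multiply by $h/m$, let $m\to\infty$, and then let $N\to\infty$. The result is \eqref{eq:laplace}.

\emph{Step 3.} For $M>0$, let $W^M$ be the quadratic Wasserstein distance for the metric $d\wedge M$. It metrizes weak convergence. It also increases to $W_2$ as $M\to\infty$, by compactness of the set of couplings and monotone convergence. Define
\[
\varphi_n(x)=W^M\Big(\frac1n\sum_{i=1}^n\delta_{x_i},\ \mu\Big),\qquad x\in E^n.
\]
Then $0\le\varphi_n\le M$, and pairing $x_i$ with $y_i$ shows that $\|\varphi_n\|_\Lip\le n^{-1/2}$. By the law of large numbers for empirical measures, $\nu^{\otimes n}(\varphi_n)\to W^M(\nu,\mu)$ for every $\nu\in\cP(E)$.

Fix $\Q$ with $H(\Q\,|\,\PP)<\infty$, and let $\alpha$ be a real step function on a uniform partition of $[0,t]$. Apply Step 2 to $f_s=n\alpha(s)\varphi_n$, and bound the left side of \eqref{eq:laplace} from below using \eqref{eq:gibbs} with the measure $\Q^{\otimes n}$. After division by $n$,
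\[
\int_0^t\alpha(s)\,\Q_s^{\otimes n}(\varphi_n)\dd s-H(\Q\,|\,\PP)\le\int_0^t\Big(\alpha(s)\,\mun(\varphi_n)+\frac C4\alpha(s)^2\Big)\dd s.
\]
Let $n\to\infty$ and write $w(s)=W^M(\Q_s,\mu)$. Bounded convergence gives
\[
\int_0^t\Big(\alpha w-\frac C4\alpha^2\Big)\dd s\le H(\Q\,|\,\PP).
\]
Such step functions are dense in $L^2[0,t]$, so we may take $\alpha=2w/C$ and obtain $\int_0^tw^2\dd s\le CH(\Q\,|\,\PP)$. Letting $M,t\to\infty$ proves (1).

\smallskip\noindent$\bullet$ (4) $\Rightarrow$ (2): Property (4) for $X$ implies property (4) for $X^{(n)}$. By what has been proved, $X^{(n)}$ satisfies $\WH2(C)$, and $W_1\le W_2$.

\smallskip\noindent$\bullet$ (2) $\Rightarrow$ (3): For every probability measure $\Q$ on $\Omega^n$,
\[
\Q_s(f_s)-\mun(f_s)\le\|f_s\|_\Lip\,W_1(\Q_s,\mun)\le\frac C4\|f_s\|_\Lip^2+\frac1CW_1^2(\Q_s,\mun).
\]
Integrate in $s$, then use (2) and \eqref{eq:gibbs}.
\end{proof}

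\section{Information inequalities}\label{se:info}

In this section $c=d^2/C$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu)$.

\begin{proof}[Proof of Theorem \ref{th:info}]
(1) Let $v$ be bounded and Lipschitz, and put $V=R_1v-\mu(v)$. For $g$ as in \eqref{eq:sym},
\[
\mu(Vg^2)\le C^{-1}W_2^2(g^2\mu,\mu)\le-\mu(g\LL g).
\]
Hence $\LL+V$ is dissipative, and $\mathrm P^V_h$ is a contraction of $L^2(\mu)$ for each $h>0$. If $V_0,\dots,V_{\ell-1}$ are functions of this form, the Markov property gives
\[
\E\exp\sum_k\int_{kh}^{(k+1)h}V_k(X_s)\dd s=\langle1,\mathrm P^{V_0}_h\cdots\mathrm P^{V_{\ell-1}}_h1\rangle\le1.
\]
This is condition (c) of Lemma \ref{le:dual}.

(2) The inequality $W_2I(C)$ implies \eqref{eq:sym}, because $\EE(|g|,|g|)\le\EE(g,g)$. So it implies $\WH2(C)$ by part (1).

Conversely, assume $\WH2(C)$ and take $V$ as above. Lemma \ref{le:dual} gives $\langle1,\mathrm P^V_t1\rangle\le1$ for all $t$. The operator $\mathrm P^V_1$ is self-adjoint and nonnegative definite. For bounded $g$ with $\mu(g^2)=1$, the spectral theorem and Jensen's inequality yield
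\[
\langle g,\mathrm P^V_1g\rangle^k\le\langle g,\mathrm P^V_kg\rangle\le\|g\|_\infty^2\langle1,\mathrm P^V_k1\rangle\le\|g\|_\infty^2,\qquad k\in\N.
\]
Thus $\langle g,\mathrm P^V_1g\rangle\le1$, and $\|\mathrm P^V_1\|\le1$ by density. The spectrum of $\LL+V$ therefore lies in $(-\infty,0]$, which means that $\mu(Vg^2)\le\EE(g,g)$ on the domain of $\EE$. Take $g=\sqrt{\mathrm d\nu/\mathrm d\mu}$ and optimize over $v$ using \eqref{eq:kant}.

(3) Assume $\WH2(C)$, and let $u\le R_ng$ with $u,g$ bounded and Lipschitz on $E^n$. The lower bound in Varadhan's lemma and \eqref{eq:dual} give
\[
\nu(u)-J_n(\nu)\le\liminf_{t\to\infty}\frac1t\log\E^n\exp\int_0^tu(X^{(n)}_s)\dd s\le\mun(g).
\]
By \eqref{eq:kant} on $E^n$, this is \eqref{eq:WJ} for $p=2$, which implies the case $p=1$. Conversely, assume \eqref{eq:WJ} for $p=1$. If $f$ is bounded and $1$-Lipschitz, then $J_n\ge r^2/C$ on the closed set $\{\nu:\nu(f)-\mun(f)\ge r\}$. The large deviation upper bound gives statement (5) of Theorem \ref{th:main}.
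\end{proof}

\begin{example}\label{ex:gauss}
Let $X$ be a centered stationary Gaussian process in Euclidean space $\R^k$, with covariance $\E[X_tX_0^\top]=\frac1{2\pi}\int_\R e^{\mathrm i\theta t}S(\theta)\dd\theta$. Then the optimal constant in $\WH2$ is
\[
2\varsigma,\qquad\text{where }\varsigma=\operatorname*{ess\,sup}_{\theta\in\R}\|S(\theta)\|_{\mathrm{op}}.
\]
To see this, let $\Sigma_t$ be the covariance operator of $X$ in $L^2([0,t];\R^k)$. By Plancherel's theorem, $\sup_t\|\Sigma_t\|=\varsigma$. The functional $x\mapsto\int_0^tf_s(x_s)\dd s$ on $L^2([0,t];\R^{kn})$ has squared Lipschitz constant at most $\int_0^t\|f_s\|_\Lip^2\dd s$. The Gaussian concentration inequality \cite{Led} then gives \eqref{eq:laplace} with $C=2\varsigma$. Conversely, by truncation and Fatou's lemma, \eqref{eq:laplace} applies to $f_s(x)=\alpha(s)\cdot x$ for $\alpha\in L^2([0,t];\R^k)$. It reads $\frac12\langle\alpha,\Sigma_t\alpha\rangle_{L^2}\le\frac C4\|\alpha\|_{L^2}^2$, so $C\ge2\varsigma$.
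\end{example}

\begin{proof}[Proof of Proposition \ref{pr:negative}(1)]
For $\gamma>0$, consider the stationary kinetic Langevin process
\[
\mathrm dq_t=v_t\dd t,\qquad\mathrm dv_t=-(q_t+\gamma v_t)\dd t+\sqrt{2\gamma}\dd B_t.
\]
Here $\mu$ is the standard Gaussian measure on $\R^2$, and
\[
\|S(\theta)\|_{\mathrm{op}}=\frac{2\gamma(1+\theta^2)}{(1-\theta^2)^2+\gamma^2\theta^2}.
\]
By Example \ref{ex:gauss}, $\WH2$ holds. The optimal constant is $4\gamma$ for $\gamma\ge\sqrt3$, and $\frac4\gamma\big(1+2/\sqrt{4-\gamma^2}\big)$ for $\gamma\le\sqrt3$. On the other hand, let $g=g(q)$ be smooth and compactly supported in $q$, with $\mu(g^2)=1$. Then $\LL g=vg'(q)$, so $\mu(g\LL g)=0$, although $g^2\mu\ne\mu$. Thus \eqref{eq:sym} fails for every $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:negative}(2)]
Let $\T=\R/2\pi\Z$, with Lebesgue measure normalized to have mass one. Give $E=\T^2$ the flat metric $\mathrm dx^2+\eps^4\mathrm dy^2$. Put $\psi=1+\eps\cos$ and $\mu=\psi(x-y)\dd x\dd y$, so that both marginals of $\mu$ are uniform. Let $X$ be the stationary diffusion with generator
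\[
\LL=\eps^{-4}\LL_x+\LL_y+\eps^{-1}(\partial_x+\partial_y),\qquad
\LL_zg=\frac{\partial_z\big(\psi(x-y)\,\partial_zg\big)}{\psi(x-y)},\quad z\in\{x,y\}.
\]

\emph{The dimension-free constant.} The coefficients are invariant under diagonal translations. Hence $Y_t=X_t-\eps^{-1}t(1,1)$ is the reversible diffusion with generator $\eps^{-4}\LL_x+\LL_y$. Diagonal translations are isometries preserving $\mu$, so $X$ satisfies $\WH2(C)$ if and only if $Y$ does. By Theorem \ref{th:info}(2), this is equivalent to $W_2I(C)$ for $Y$. For $\nu=(1+\frac12\cos y)\mu$,
\[
I(\nu\,|\,\mu)=\frac1{16}\int_\T\frac{\sin^2y}{1+\frac12\cos y}\dd y\le\frac1{16},\qquad W_2(\nu,\mu)\ge\nu(\cos x)-\mu(\cos x)=\frac\eps8.
\]
Therefore $C\ge\eps^2/4$.

\emph{The constant for $n$ copies.} Below, $K$ denotes constants depending only on $n$, and $\mathsf W$ is the quadratic Wasserstein distance for the standard metric of a torus. We use two known facts.

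First, let $\pi$ be a probability measure on $\T^n$ or $\T^{2n}$ with a smooth density between $2^{-n}$ and $2^n$. The Holley--Stroock perturbation lemma \cite{HS} and the Otto--Villani theorem \cite{OV} give
\begin{equation}\label{eq:HSOV}
\mathsf W^2(g^2\pi,\pi)\le KH(g^2\pi\,|\,\pi),\qquad H(g^2\pi\,|\,\pi)\le K\pi(|\nabla g|^2),\qquad\text{when }\pi(g^2)=1.
\end{equation}
This applies to $\mun$, to the uniform measure, and to the conditional laws $\mun(\cdot\,|\,x)$ and $\mun(\cdot\,|\,y)$, where now $x,y\in\T^n$.

Second, by \cite{DV}, the large deviation principle of Theorem \ref{th:info}(3) holds, and
\begin{equation}\label{eq:DV}
J_n(\nu)\ge-\nu\big(e^{-\phi}\LL^{(n)}e^\phi\big)\qquad\text{for smooth }\phi,
\end{equation}
where $\LL^{(n)}$ is the generator of $X^{(n)}$. Moreover, $J_n$ dominates the Fisher information $I_n$ of the symmetrized Dirichlet form. Indeed, Varadhan's lemma and the bound of \cite{Wu} give $\sup_\nu(\nu(V)-J_n(\nu))\le\sup_\nu(\nu(V)-I_n(\nu))$ for all continuous $V$, and $I_n$ is convex and lower semicontinuous.

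Fix $\nu$ with $J=J_n(\nu)<\infty$. Then $\nu=g^2\mun$ with
\begin{equation}\label{eq:JI}
\eps^{-4}\mun(|\nabla_xg|^2)+\mun(|\nabla_yg|^2)\le J.
\end{equation}
If $J=0$, then $\nu=\mun$, so assume $J>0$. From \eqref{eq:HSOV}, \eqref{eq:JI} and Pinsker's inequality,
\begin{equation}\label{eq:HTV}
H(\nu\,|\,\mun)\le KJ,\qquad\|\nu-\mun\|_{\mathrm{TV}}\le K\sqrt J.
\end{equation}
For $a\in\T$ and $\phi=\lambda\sin(y_i-a)$,
\[
e^{-\phi}\LL^{(n)}e^\phi=\lambda\eps^{-1}\cos(y_i-a)+\lambda\LL_{y_i}\sin(y_i-a)+\lambda^2\cos^2(y_i-a).
\]
The function $\LL_{y_i}\sin(y_i-a)$ is bounded by $2$ and has mean zero under $\mun$. Using \eqref{eq:DV} with $\lambda=\pm\sqrt J$, together with \eqref{eq:HTV}, we find
\begin{equation}\label{eq:mode}
|\nu(\cos(y_i-a))|\le K\eps\sqrt J.
\end{equation}

Let $\beta$ and $\rho$ be the $x$- and $y$-marginals of $\nu$, and let $\nu'=\beta(\mathrm dx)\,\mun(\mathrm dy\,|\,x)$. Transport $y$ with $x$ held fixed. By \eqref{eq:HSOV}, the chain rule for entropy and \eqref{eq:HTV},
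\[
W_2^2(\nu,\nu')\le K\eps^4H(\nu\,|\,\mun)\le K\eps^4J.
\]
Both $\nu'$ and $\mun$ are laws of $(x,x-z)$, with $z$ independent of $x$ and of density $\psi^{\otimes n}$. Using the same $z$ for both gives $W_2^2(\nu',\mun)\le2\,\mathsf W^2(\beta,\mathrm dx)$. It remains to bound this last quantity.

Let $\beta'=\int\mun(\cdot\,|\,y)\,\rho(\mathrm dy)$. Convexity of $\mathsf W^2$, followed by \eqref{eq:HSOV} and \eqref{eq:JI}, gives
\[
\mathsf W^2(\beta,\beta')\le\int\mathsf W^2\big(\nu(\cdot\,|\,y),\mun(\cdot\,|\,y)\big)\,\rho(\mathrm dy)\le K\mun(|\nabla_xg|^2)\le K\eps^4J.
\]
The density $\vartheta$ of $\beta'$ satisfies
\[
\vartheta(x)-1=\int\prod_{i=1}^n\big(1+\eps\cos(x_i-y_i)\big)\,\big(\rho(\mathrm dy)-\mathrm dy\big).
\]
Expand the product in powers of $\eps$. The constant term contributes zero. The linear terms contribute at most $K\eps^2\sqrt J$ in absolute value by \eqref{eq:mode}, and the remaining terms obey the same bound by \eqref{eq:HTV}. Hence
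\[
\mathsf W^2(\beta',\mathrm dx)\le KH(\beta'\,|\,\mathrm dx)\le K\int(\vartheta-1)^2\dd x\le K\eps^4J.
\]
The triangle inequality now yields $W_2^2(\nu,\mun)\le K\eps^4J$.
\end{proof}

\section{A generalization to other costs}\label{se:cost}

The passage from large times to finite times does not depend on the cost being quadratic. We return to the standing assumptions, with a continuous cost $c\ge0$ vanishing on the diagonal and $R_n$ as in Section \ref{se:main}.

\begin{theorem}\label{th:cost}
The following are equivalent:
\begin{enumerate}
\item $\int_0^\infty T_c(\Q_s,\mu)\dd s\le H(\Q\,|\,\PP)$ for all $\Q$.
\item For all $n\in\N$, $t>0$ and bounded Lipschitz $g$ on $E^n$,
\[
\frac1t\log\E^n\exp\int_0^tR_ng(X^{(n)}_s)\dd s\le\mun(g).
\]
\item There is a sequence $\delta_n=o(n)$ such that, for all $n\in\N$ and bounded Lipschitz $g$ on $E^n$,
\[
\liminf_{t\to\infty}\frac1t\log\E^n\exp\int_0^tR_ng(X^{(n)}_s)\dd s\le\mun(g)+\delta_n.
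\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{le:dual} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is immediate.

Assume (3), and take a step family on $E$ with values $g_0,\dots,g_{\ell-1}$ on intervals of length $h$. Form $F_{N,m}$ and $\gamma_N$ from the functions $f_k=R_1g_k$, and form $G_{N,m}$ from the functions $g_k$ by the same formula \eqref{eq:F}. Each sum \eqref{eq:branch} uses distinct coordinates and $c\ge0$, so $F_{N,m}\le R_nG_{N,m}$ with $n=\ell Nm$. Apply \eqref{eq:lower} to $F_{N,m}$, and apply (3) and \eqref{eq:size} to $G_{N,m}$. For fixed $N$ this gives
\[
\frac{m\gamma_N}h\le m\sum_k\mu(g_k)+o(m)\qquad\text{as }m\to\infty.
\]
Divide by $m$, let $m\to\infty$, and then let $N\to\infty$. We obtain condition (c) of Lemma \ref{le:dual}, and hence (1).
\end{proof}

\end{document}
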